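\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\title[Noncommutative resolutions of varieties of complexes]{Noncommutative resolutions of varieties of complexes and of Kempf collapsings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\otimes}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
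\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\begin{abstract}
Let $Z$ be the total space of a completely reducible homogeneous subbundle of a trivial bundle on a flag variety $G/P$, and let $Z\to X$ be its collapsing in the sense of Kempf. We prove that in characteristic zero $Z$ always carries a tilting bundle. If the collapsing is birational, then $X$ has a noncommutative resolution derived equivalent to $Z$, which is crepant whenever $Z$ is. We deduce that, in any characteristic, every variety of complexes has a noncommutative resolution. Over $\mathbb{C}$ we determine the varieties of complexes that have a crepant resolution, and we show that all of them have a noncommutative crepant resolution. For complexes with two maps we also prove the converse.
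\end{abstract}

\maketitle

\section*{Introduction}

Kempf \cite{kempf} showed that a variety $X$ swept out by the fibers of a completely reducible homogeneous vector bundle on a flag variety $G/P$ is normal and Cohen--Macaulay. The total space $Z$ of the bundle is often a resolution of singularities of $X$. This is the case for determinantal varieties, for varieties of complexes, and for many other orbit closures. For determinantal varieties, Buchweitz, Leuschke and Van den Bergh \cite{blv1,blv2} found a tilting bundle on $Z$. Its endomorphism ring is a noncommutative resolution of $X$, and for square matrices it is a noncommutative crepant resolution (NCCR) in the sense of \cite{vdb}. Weyman and Zhao \cite{wz} carried out the same construction for several other representations of the general linear group. This leaves the question of whether every Kempf collapsing has a tilting bundle, and in particular whether every crepant one gives an NCCR.

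In this paper we answer this question affirmatively, for all $G$ and $P$ (Theorem \ref{thm:main}). The constructions just mentioned pull back Kapranov's bundle from a Grassmannian. This can fail when the fibers of $Z$ involve both the tautological subbundle and the tautological quotient, as they do for complexes (Example \ref{ex:fail}). We construct a different bundle $\T$ on $G/P$, such that $\T^*\oo\T$ has no higher cohomology even after tensoring with an arbitrary globally generated irreducible homogeneous bundle (Theorem \ref{thm:positive}). The same $\T$ then works for all collapsings over $G/P$.

Our main application is to the variety of complexes $V_0\to V_1\to\dots\to V_m$ with prescribed positive upper bounds on the ranks of the maps. Let $h_0,\dots,h_m$ be the dimensions of the homology of a general such complex. We show that this variety always has a noncommutative resolution. It has an NCCR if, possibly after reversing the order of the $h_i$,
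\begin{equation}\label{eq:C}
h_0=h_1=\dots=h_{m-1}\qquad\text{and}\qquad h_m\in\{0,h_0\}
\end{equation}
(Theorem \ref{thm:complexes}). In particular, the closure of the set of exact complexes has an NCCR. Over $\mathbb{C}$, condition \eqref{eq:C} is equivalent to the existence of a crepant resolution, and for $m\leq 2$ also to the existence of an NCCR (Theorem \ref{thm:converse}). We leave the existence of an NCCR undecided for one family, namely $(h_0,\dots,h_m)=(0,h,\dots,h,0)$ with $h>0$ and $m\geq 3$.

Two other general constructions are known. \v{S}penko and Van den Bergh \cite{svdb} treat quotients of smooth affine varieties by reductive groups. Kaledin \cite{kaledin} and Bezrukavnikov--Mirkovi\'c \cite{bm} obtain tilting bundles on cotangent bundles of flag varieties by quantization in positive characteristic. Individual total spaces have been handled directly, for instance in \cite{tu,segal}. We need neither a presentation as a quotient nor a symplectic form. We rely instead on the theory of excellent filtrations of $B$-modules, due to Polo, van der Kallen and Mathieu \cite{polo,vdk89,mathieu,vdk93}, and on Ringel's construction of tilting modules by universal extensions \cite{ringel}. Samokhin and van der Kallen \cite{svdk} used the highest weight structures of this theory to construct full exceptional collections on $G/P$. What we need in addition is stability under twisting, and this comes from Mathieu's theorem.

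Section \ref{sec:prelim} collects the results that we quote. We construct $\T$ in Section \ref{sec:tilt} and pull it back to collapsings in Section \ref{sec:collapse}. Varieties of complexes are the subject of Section \ref{sec:complexes}.

\section{Preliminaries}\label{sec:prelim}

The ground field $\kk$ is algebraically closed. Its characteristic is arbitrary unless we say otherwise.

\subsection{Tilting bundles and noncommutative resolutions}

Let $Z$ be a smooth variety that is projective over an affine variety. A vector bundle $\F$ on $Z$ is a \emph{generator} if $\mathbf{R}\Hom(\F,-)$ kills no non-zero object of $D(\operatorname{Qcoh} Z)$. A generator is \emph{tilting} if $\Ext^i(\F,\F)=0$ for all $i>0$.

\begin{theorem}[{\cite[Theorem 7.6]{hvdb}}]\label{thm:hvdb}
If $\F$ is a tilting bundle on $Z$, then $\Lambda=\End_Z(\F)$ has finite global dimension and $D^b(\operatorname{coh} Z)\simeq D^b(\operatorname{mod}\Lambda)$.
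\end{theorem}

Let $R$ be a normal noetherian domain. Following \cite{ditv}, a \emph{noncommutative resolution} of $R$ (or of $\Spec R$) is an algebra $\End_R(M)$ of finite global dimension, where $M$ is a finitely generated faithful $R$-module. It is an \emph{NCCR} if moreover $R$ is Gorenstein, $M$ is reflexive, and $\End_R(M)$ is a maximal Cohen--Macaulay $R$-module \cite{vdb}. A \emph{crepant resolution} of $X$ is a resolution of singularities $Z\to X$ such that $X$ is normal Gorenstein and $K_{Z/X}=0$.

\subsection{Homogeneous bundles}

Let $G$ be a semisimple, simply connected group, $B$ a Borel subgroup, and $P\supset B$ a parabolic subgroup. Every flag variety of a reductive group is of the form $G/P$. Modules over these groups are rational, and finite dimensional unless the contrary is clear. For a $P$-module $M$, we write $\LL(M)$ for the bundle $G\times^P M$ on $G/P$, and similarly for $B$-modules.

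A character $\lambda$ of $B$ is \emph{dominant} if $H^0(\lambda):=H^0(G/B,\LL(\kk_\lambda))$ is non-zero. For dominant $\lambda$, put
\[E(\lambda)=\ind_B^P\kk_\lambda .\]
We call a $P$-module \emph{positive} if it has a filtration whose quotients are of the form $E(\lambda)$ with $\lambda$ dominant. In characteristic $0$, the bundles $\LL(E(\lambda))$ are exactly the globally generated irreducible homogeneous bundles on $G/P$.

We use the following standard facts (see \cite[I.4, I.5, II.4]{jantzen}). Let $M$ be a $P$-module and $N$ a $B$-module. Then $\ind_B^P(M\oo N)=M\oo\ind_B^PN$ (the tensor identity), $\ind_B^PM=M$, and $R^i\ind_B^PM=0$ for $i>0$. The groups $\Ext^i_B(M,N)$ are finite dimensional, and there are natural isomorphisms
\begin{equation}\label{eq:frob}
\Ext^i_B(M,N)\cong\Ext^i_P(M,\ind_B^PN)\qquad\text{if } R^j\ind_B^PN=0 \text{ for all } j>0.
\end{equation}
Cohomology commutes with direct limits, and
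\begin{equation}\label{eq:coh}
H^i(G/P,\LL(M))\cong H^i(P,M\oo\kk[G]).
\end{equation}
Finally, $\kk[G]$ is an increasing union of finite dimensional $G$-submodules, each filtered by modules $H^0(\lambda)$.

\subsection{Excellent filtrations}

Fix a Euclidean norm $|\cdot|$ on the weight lattice that is invariant under the Weyl group. Write a weight as $\mu=w\lambda$, with $\lambda$ dominant and $w$ in the Weyl group, and let $X_w=\overline{BwB}/B$. The \emph{dual Joseph module}
\[J(\mu)=H^0(X_w,\LL(\kk_\lambda))\]
is a $B$-module that depends only on $\mu$. Both $\kk_\lambda$ and $H^0(\lambda)$ are dual Joseph modules. A $B$-module is \emph{excellent} if it has a filtration whose quotients are dual Joseph modules.

\begin{theorem}\label{thm:excellent}
The following statements hold.
\begin{enumerate}
\item For a parabolic subgroup $P'\supset B$ and a dominant $\lambda$, we have
\[\ind_B^{P'}H^0(X_w,\LL(\kk_\lambda))=H^0(P'X_w,\LL(\kk_\lambda)),\]
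and the higher derived functors of $\ind_B^{P'}$ vanish on $H^0(X_w,\LL(\kk_\lambda))$.
\item If $|\mu|\leq|\nu|$, then $\Ext^1_B(J(\mu),J(\nu))=0$.
\item If $M'\subset M$ are excellent $B$-modules, then $M/M'$ is excellent.
\item If $M$ is excellent and $\lambda$ is dominant, then $M\oo\kk_\lambda$ is excellent.
\end{enumerate}
\end{theorem}

Part (1) is the standard cohomology vanishing for Schubert varieties \cite[Chapter 2]{vdk93}. Part (2) follows from Polo's theorem that $J(\nu)$ is injective among the $B$-modules whose weights have norm at most $|\nu|$. Part (3) follows from van der Kallen's cohomological criterion for excellent filtrations. For these two parts, see \cite{polo,vdk89} and \cite[Chapter 3]{vdk93}. Part (4) was conjectured by Joseph and proved by Mathieu; see \cite{mathieu} and \cite[Chapter 6]{vdk93}.

\section{A tilting bundle that is stable under positive twists}\label{sec:tilt}

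Let $\Pi$ be the set of weights $w\lambda$ such that $\lambda$ is dominant and $X_w$ is $P$-stable. For $\mu\in\Pi$, the module $J(\mu)$ is a $P$-module. We call a $P$-module excellent if its restriction to $B$ is excellent.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item If $M$ is an excellent $B$-module, then $R^i\ind_B^PM=0$ for $i>0$, and the $P$-module $\ind_B^PM$ is filtered by modules $J(\mu)$ with $\mu\in\Pi$. In particular, every excellent $P$-module has such a filtration.
\item If $N$ is an excellent $P$-module and $E$ is a positive $P$-module, then $N\oo E$ is excellent.
\item If $M$ is an excellent $B$-module and $\lambda$ is dominant, then $M\oo H^0(\lambda)$ is excellent.
\item Every $B$-module embeds in an excellent $B$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Theorem \ref{thm:excellent} (1) by induction on the length of a filtration. Its last assertion holds because $N=\ind_B^PN$ for a $P$-module $N$. Note that part (1) applies to every parabolic subgroup containing $B$.

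For part (2) we may assume that $E=E(\lambda)$. Then $N\oo E=\ind_B^P(N\oo\kk_\lambda)$, which is excellent by Theorem \ref{thm:excellent} (4) and part (1).

For part (3) we may assume that $M=J(w\lambda')$ with $\lambda'$ dominant. Choose a reduced expression $w=s_1\cdots s_l$. Let $D_j$ be induction from $B$ to the minimal parabolic subgroup of $s_j$, followed by restriction to $B$. Theorem \ref{thm:excellent} (1) gives $M=D_1\cdots D_l(\kk_{\lambda'})$. By the tensor identity,
\[M\oo H^0(\lambda)=D_1\cdots D_l\big(\kk_{\lambda'}\oo H^0(\lambda)\big).\]
The module in parentheses is excellent by Theorem \ref{thm:excellent} (4), and each $D_j$ preserves excellence by part (1).

For part (4), let $M$ be a $B$-module. Choose a dominant $\lambda$ such that $\LL(M^*\oo\kk_\lambda)$ is globally generated on $G/B$, and let $U$ be its space of sections. Evaluation at the base point maps $U$ onto $M^*\oo\kk_\lambda$, so $M$ embeds in $U^*\oo\kk_\lambda$. The $G$-module $U^*$ embeds in a sum of copies of $\kk[G]$, hence in a finite dimensional $G$-module $U'$ filtered by modules $H^0(\nu)$. Then $U'\oo\kk_\lambda$ is excellent by Theorem \ref{thm:excellent} (4).
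\end{proof}

The next result is Ringel's construction \cite{ringel}, carried out for excellent $P$-modules.

\begin{prop}\label{prop:ringel}
For every $\mu\in\Pi$ there is a $P$-module $T(\mu)$ with the following properties.
\begin{enumerate}
\item There is a surjection $T(\mu)\to J(\mu)$ whose kernel is filtered by modules $J(\nu)$ with $\nu\in\Pi$ and $|\nu|<|\mu|$. In particular, $T(\mu)$ is excellent.
\item We have $\Ext^i_P(T(\mu),N)=0$ for all $i>0$ and all excellent $P$-modules $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $|\mu|=c_0>c_1>\dots>c_s$ be the norms, not exceeding $|\mu|$, of the elements of $\Pi$. Let $J_j$ be the direct sum of the finitely many $J(\nu)$ with $\nu\in\Pi$ and $|\nu|=c_j$. Put $T_0=J(\mu)$. For $j=1,\dots,s$, choose a basis of $\Ext^1_P(T_{j-1},J_j)$, say with $e_j$ elements. It defines an extension
\[0\to J_j^{\oplus e_j}\to T_j\to T_{j-1}\to0\]
for which the connecting map $\Hom_P(J_j^{\oplus e_j},J_j)\to\Ext^1_P(T_{j-1},J_j)$ is onto. We put $T(\mu)=T_s$, so that (1) holds.

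We claim that $\Ext^1_P(T_j,J(\nu))=0$ for all $\nu\in\Pi$ with $|\nu|\geq c_j$. For $j=0$ this follows from Theorem \ref{thm:excellent} (2) and \eqref{eq:frob}. For $j>0$ consider the exact sequence
\begin{multline*}
\Hom_P(J_j^{\oplus e_j},J(\nu))\to\Ext^1_P(T_{j-1},J(\nu))\to\\
\to\Ext^1_P(T_j,J(\nu))\to\Ext^1_P(J_j^{\oplus e_j},J(\nu)).
\end{multline*}
The last term vanishes by Theorem \ref{thm:excellent} (2). If $|\nu|=c_j$, the first map is onto by construction. If $|\nu|>c_j$, the second term vanishes by induction. This proves the claim. Taking $j=s$ and using Lemma \ref{lem:closure} (1), we obtain (2) for $i=1$.

Now let $i\geq2$, and assume (2) in degree $i-1$. Let $N$ be an excellent $P$-module and take
\[x\in\Ext^i_P(T(\mu),N)=\Ext^i_B(T(\mu),N).\]
The class $x$ vanishes after embedding $N$ in an injective $B$-module, hence already in some finite dimensional $B$-module $N_1\supset N$. By Lemma \ref{lem:closure} (4) we may take $N_1$ excellent. By Lemma \ref{lem:closure} (1), $N_2=\ind_B^PN_1$ is an excellent $P$-module containing $N=\ind_B^PN$. By \eqref{eq:frob}, the image of $x$ in $\Ext^i_P(T(\mu),N_2)$ is zero. So $x$ comes from $\Ext^{i-1}_P(T(\mu),N_2/N)$. This group vanishes, because $N_2/N$ is excellent by Theorem \ref{thm:excellent} (3). Hence $x=0$.
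\end{proof}

\begin{theorem}\label{thm:positive}
There is a homogeneous vector bundle $\T$ on $G/P$ which is a generator, has $\OO_{G/P}$ as a direct summand, and satisfies
\[H^i\big(G/P,\;\T^*\oo\T\oo\LL(E)\big)=0\]
for all $i>0$ and all positive $P$-modules $E$.
\end{theorem}

\begin{proof}
Choose a character $\theta$ of $P$ such that $L=\LL(\kk_\theta)$ is very ample on $G/P$, and put $n=\dim G/P$. Define
\[T=\bigoplus_{\mu\in\Pi,\ |\mu|\leq n|\theta|}T(\mu),\qquad\qquad\T=\LL(T).\]
Since $T(0)=J(0)=\kk$, the bundle $\OO_{G/P}$ is a summand of $\T$.

By Proposition \ref{prop:ringel} (1) and induction on $|\mu|$, the thick subcategory generated by $\T$ contains $\LL(J(\mu))$ for all $\mu\in\Pi$ with $|\mu|\leq n|\theta|$. The Schubert variety $P/B$ is $P$-stable, so for $j\geq0$ we have $j\theta\in\Pi$ and $J(j\theta)=\kk_{j\theta}$. Thus this subcategory contains $\OO\oplus L\oplus\dots\oplus L^n$, which is a generator \cite[Lemma 3.2.2]{flops}. Hence $\T$ is a generator.

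Let $E$ be positive. By \eqref{eq:coh},
\[H^i(G/P,\T^*\oo\T\oo\LL(E))\cong\Ext^i_P(T,\;T\oo E\oo\kk[G]).\]
By Lemma \ref{lem:closure} (2) and (3), the module $T\oo E\oo\kk[G]$ is an increasing union of excellent $P$-modules. So the right hand side vanishes for $i>0$, by Proposition \ref{prop:ringel} (2).
\end{proof}

\section{Tilting bundles on collapsings}\label{sec:collapse}

Let $W$ be a $G$-module and $V\subset W$ a $P$-submodule. Let $Z=G\times^PV$ be the total space of $\LL(V)$, with projection $p:Z\to G/P$. Since $Z$ is closed in $G/P\times W$, the \emph{collapsing}
\[q:Z\longrightarrow X=G\cdot V\subset W\]
is projective. Put $R=H^0(Z,\OO_Z)$. This is a normal domain, finite over $\kk[X]$. If $q$ is birational, then $R$ is the normalization of $\kk[X]$.

Kempf's setting is that $\operatorname{char}\kk=0$ and $V$ is a completely reducible $P$-module. In this setting $X$ is normal \cite{kempf}.

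\begin{lemma}\label{lem:kempf}
In Kempf's setting, $\Sym^dV^*$ is positive for all $d\geq0$.
\end{lemma}

\begin{proof}
The unipotent radical of $P$ acts trivially on $V$, so $\Sym^dV^*$ is completely reducible. It is a quotient of the $G$-module $\Sym^dW^*$. Hence each of its irreducible summands defines a globally generated bundle, and so is of the form $E(\lambda)$ with $\lambda$ dominant.
\end{proof}

\begin{theorem}\label{thm:main}
Assume that we are in Kempf's setting, or more generally that $\Sym^dV^*$ is positive for all $d\geq 0$. Let $\T$ be as in Theorem \ref{thm:positive}, and put $\Lambda=\End_Z(p^*\T)$.
\begin{enumerate}
\item The bundle $p^*\T$ is tilting. Hence $\Lambda$ has finite global dimension, and $D^b(\operatorname{coh}Z)\simeq D^b(\operatorname{mod}\Lambda)$.
\item If $q$ is birational, then $\Lambda$ is a noncommutative resolution of $R$.
\item If $q$ is birational and $\det\LL(V)\cong\omega_{G/P}$, then $Z\to\Spec R$ is a crepant resolution, and $\Lambda$ is an NCCR of $R$.
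\end{enumerate}
\end{theorem}

\begin{proof}
The map $p$ is affine, so $p_*$ kills no non-zero complex. By adjunction, $p^*\T$ is a generator. Moreover,
\[\Ext^i_Z(p^*\T,p^*\T)=\bigoplus_{d\geq0}H^i\big(G/P,\;\T^*\oo\T\oo\LL(\Sym^dV^*)\big),\]
which vanishes for $i>0$ by Theorem \ref{thm:positive}. Together with Theorem \ref{thm:hvdb}, this proves (1).

For (2), let $\pi:Z\to\Spec R$ be the natural map, which is projective and birational. Choose a line bundle $L$ on $G/P$ such that $\T\oo L$ is globally generated. Put $\F=p^*(\T\oo L)$ and $M=H^0(Z,\F)$. Then $\End_Z(\F)=\Lambda$, and $M$ is a non-zero, finitely generated, torsion-free $R$-module. The map $\pi^*M\to\F$ is surjective and generically an isomorphism, so its kernel is the torsion subsheaf of $\pi^*M$. Therefore every endomorphism of $M$ induces an endomorphism of $\F$. This gives an inverse to the natural map $\End_Z(\F)\to\End_R(M)$, and so $\Lambda\cong\End_R(M)$.

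Under the assumptions of (3), we have
\begin{equation}\label{eq:canonical}
\omega_Z\cong p^*\big(\omega_{G/P}\oo\det\LL(V)^*\big)\cong\OO_Z.
\end{equation}
Let $D$ be the dualizing complex of $R$, shifted so that $\pi^!D=\omega_Z$. Suppose that $\mathcal{E}$ is a vector bundle on $Z$ such that neither $\mathcal{E}$ nor $\mathcal{E}^*$ has higher cohomology. Grothendieck duality gives
\begin{equation}\label{eq:duality}
\mathbf{R}\Hom_R\big(H^0(Z,\mathcal{E}),D\big)\cong H^0(Z,\mathcal{E}^*).
\end{equation}
Since $\OO_Z$ is a summand of the tilting bundle $p^*\T$, this applies to $\OO_Z$, to $p^*\T$, and to $p^*(\T^*\oo\T)$.

Taking $\mathcal{E}=\OO_Z$ gives $D\cong R$, so $R$ is Gorenstein. The map $\pi$ is an isomorphism over the complement of a closed subset of codimension at least two. Hence a nowhere vanishing top form on $Z$ generates $\omega_R$, and $\pi$ is crepant. The other two cases of \eqref{eq:duality} show that $M'=H^0(Z,p^*\T)$ and $\Lambda$ are maximal Cohen--Macaulay, and in particular reflexive. The natural map $\Lambda\to\End_R(M')$ is a map of reflexive modules that is an isomorphism in codimension one, so it is an isomorphism. Thus $\Lambda$ is an NCCR.
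\end{proof}

Part (1) does not hold for an arbitrary tilting bundle on $G/P$.

\begin{example}\label{ex:fail}
Let $\R=\OO(-1)$ and $\Q$ be the tautological subbundle and quotient bundle on $\PP^2$. The total space $Z$ of $\R\oplus(\Q^*)^{\oplus2}$ is a crepant resolution of the variety of complexes $\kk\to\kk^3\to\kk^2$. Since $\Q(-2)\cong\Omega^1_{\PP^2}$, the group $\Ext^1_Z(p^*\OO(2),\OO_Z)$ contains $H^1(\PP^2,\Omega^1)\neq0$. So the pullback of $\OO\oplus\OO(1)\oplus\OO(2)$ is not tilting.
\end{example}

\begin{example}
Let $\operatorname{char}\kk=0$, and let $X$ be the variety of $(n+1)$-tuples of pairwise orthogonal vectors in a symplectic space of dimension $2n$. It is the collapsing of $\R^{\oplus(n+1)}$, where $\R$ is the tautological subbundle on the Lagrangian Grassmannian. The collapsing is birational, and the canonical bundle of the Lagrangian Grassmannian is $(\det\R)^{n+1}$. Hence $X$ has an NCCR for every $n$.
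\end{example}

\section{Applications to varieties of complexes}\label{sec:complexes}

\subsection{Existence}

We begin with an arbitrary finite quiver, with arrows $a:ta\to ha$. For each vertex $x$, fix a vector space $V_x$ of dimension $d_x$ and an integer $0\leq e_x\leq d_x$. On $\prod_x\Gr(e_x,V_x)$ we have the tautological subbundles $\R_x$, the quotient bundles $\Q_x$, and the line bundles $\OO_x(1)=\det\Q_x$. Let $Z_e$ be the total space of the subbundle
\[\mathcal{S}=\bigoplus_a\Q_{ta}^*\oo\R_{ha}\]
of the trivial bundle with fiber $\bigoplus_a\Hom(V_{ta},V_{ha})$.

\begin{lemma}\label{lem:quiver}
The variety $Z_e$ satisfies the assumption of Theorem \ref{thm:main}, for $G=\prod_x\SL(V_x)$. Its canonical bundle is the pullback of $\bigotimes_x\OO_x(c_x-d_x)$, where
\[c_x=\sum_{ha=x}(d_{ta}-e_{ta})+\sum_{ta=x}e_{ha}.\]
\end{lemma}

\begin{proof}
By the characteristic-free Cauchy and Littlewood--Richardson filtrations \cite{abw,boffi}, the bundle $\Sym^d\mathcal{S}^*$ is filtered by bundles $\bigotimes_x\mathbb{S}_{\alpha_x}\Q_x\oo\mathbb{S}_{\beta_x}(\R_x^*)$. Here $\alpha_x,\beta_x$ are partitions and $\mathbb{S}$ denotes Schur functors. Each such non-zero bundle is $\LL(E(\lambda))$, where the component of $\lambda$ at $x$ consists of the parts of $\alpha_x$ followed by the negatives of the parts of $\beta_x$ in reverse order. This weight is dominant, which proves the first assertion. The second follows from the first isomorphism in \eqref{eq:canonical}, because $\det\mathcal{S}^*=\bigotimes_x\OO_x(c_x)$ and $\Gr(e_x,V_x)$ has canonical bundle $\OO_x(-d_x)$.
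\end{proof}

Now fix integers $h_0,\dots,h_m\geq0$ and $r_1,\dots,r_m\geq1$, where $m\geq 1$. Put $r_0=r_{m+1}=0$, and let $V_i$ have dimension $d_i=r_i+h_i+r_{i+1}$. The \emph{variety of complexes} $X(h;r)$ is the reduced variety of sequences
\[V_0\xrightarrow{\ f_1\ }V_1\xrightarrow{\ f_2\ }\cdots\xrightarrow{\ f_m\ }V_m,\qquad f_{i+1}f_i=0,\qquad\rank f_i\leq r_i.\]
It is normal in every characteristic \cite{dcs}. Transposing the maps reverses the sequences $h$ and $r$. The same definition makes sense when some $r_i$ are zero, and then gives a product of shorter varieties of complexes.

\begin{theorem}\label{thm:complexes}
Every variety of complexes $X(h;r)$ has a resolution of singularities $Z$ and a noncommutative resolution $\Lambda$ such that $D^b(\operatorname{coh}Z)\simeq D^b(\operatorname{mod}\Lambda)$. If $h$ or its reverse satisfies \eqref{eq:C}, then $Z$ can be chosen crepant, and $\Lambda$ can be chosen to be an NCCR.
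\end{theorem}

\begin{proof}
Take the quiver $0\to1\to\dots\to m$ with $e_i=r_i$, and put $Z=Z_e$. A point of $Z$ is a complex together with subspaces $R_i\subset V_i$ of dimension $r_i$ such that
\[\im f_i\subset R_i\subset\ker f_{i+1},\]
where $f_0=f_{m+1}=0$. Every complex in $X(h;r)$ admits such subspaces, since $\dim\ker f_{i+1}\geq d_i-r_{i+1}\geq r_i$. So $Z$ collapses onto $X(h;r)$. On the non-empty open set where $\rank f_i=r_i$ for all $i$, the rule $R_i=\im f_i$ defines an inverse morphism. Hence the collapsing is birational, and the first assertion follows from Lemma \ref{lem:quiver} and Theorem \ref{thm:main}.

The Grassmannian at the vertex $0$ is a point. For $1\leq i\leq m$ we have
\[c_i-d_i=(h_{i-1}+r_i)+r_{i+1}-d_i=h_{i-1}-h_i.\]
Assume \eqref{eq:C}. Then this number is zero for $i<m$. For $i=m$, either it is zero, or $h_m=0$ and the Grassmannian at the vertex $m$ is a point. So $\det\mathcal{S}$ is the canonical bundle of the base, and Theorem \ref{thm:main} (3) applies. If the reverse of $h$ satisfies \eqref{eq:C}, we first transpose.
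\end{proof}

The same argument applies to algebras with radical square zero. The description of their module varieties as collapsings is due to Kinser and L\H{o}rincz \cite{kl}.

\begin{cor}
Let $\operatorname{char}\kk=0$. Consider the variety of representations of a quiver, with a fixed dimension vector, on which all paths of length two act by zero. Every irreducible component of this variety has a noncommutative resolution.
\end{cor}

\begin{proof}
Let $C$ be a component. For a general point $(f_a)$ of $C$, put $e_x=\dim\sum_{ha=x}\im f_a$. The image of $Z_e$ is closed and irreducible, lies in the variety, and contains a dense subset of $C$. So it equals $C$. Over a general point the subspaces $R_x=\sum_{ha=x}\im f_a$ are determined, so the collapsing is birational. The component $C$ is normal by Kempf's theorem, and we conclude by Theorem \ref{thm:main} (2).
\end{proof}

\subsection{Necessity}

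For $0\leq a<b\leq m$, put $X_{[a,b]}=X(h_a,\dots,h_b;\,1,\dots,1)$.

\begin{lemma}\label{lem:slice}
The variety $X(h;r)$ has an affine open subset isomorphic to $X_{[a,b]}\times S$, where $S$ is the product of a torus and an affine space.
\end{lemma}

\begin{proof}
Suppose that $r_i\geq1$, and consider the open set where the upper left entry $u$ of $f_i$ is invertible. Row and column operations determined by the first row and column of $f_i$ bring $f_i$ to the form $\operatorname{diag}(u,f_i')$. After these operations, the equations of a complex force the first row of $f_{i-1}$ and the first column of $f_{i+1}$ to vanish. So this open set is the product of $\mathbb{G}_m\times\mathbb{A}^{d_{i-1}+d_i-2}$ with the variety of complexes in which $r_i$ is lowered by one and $h$ is unchanged. Repeat this until $r_i=1$ for $a<i\leq b$, and $r_i=0$ for all other $i$.
\end{proof}

We need two further results. The first is the invariance of the local stringy Euler number \cite{batyrev,dl}. Let $X$ be a complex Gorenstein variety with canonical singularities, and let $x\in X$. Let $\pi:Y\to X$ be a resolution such that $K_{Y/X}=\sum_ja_jE_j$, where the $E_j$ form a simple normal crossing divisor. Let $E_I^\circ$ be the set of points that lie on $E_j$ exactly for $j\in I$. Then
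\begin{equation}\label{eq:stringy}
e_{\mathrm{st}}(X,x)=\sum_I\chi\big(E_I^\circ\cap\pi^{-1}(x)\big)\prod_{j\in I}\frac1{a_j+1}
\end{equation}
does not depend on $\pi$. In particular, it is an integer if $X$ has a crepant resolution.

The second is a theorem of \v{C}esnavi\v{c}ius \cite{ces}, conjectured by Dao \cite{dao}. Let $A$ be a local complete intersection of dimension at least $4$, and let $M$ be a reflexive $A$-module that is locally free on the punctured spectrum. If $\End_A(M)$ has depth at least $4$, then $M$ is free.

\begin{theorem}\label{thm:converse}
Let $\kk=\mathbb{C}$ and $X=X(h;r)$.
\begin{enumerate}
\item The variety $X$ has a crepant resolution if and only if $h$ or its reverse satisfies \eqref{eq:C}. In particular, if $X$ has a crepant resolution, then it has an NCCR.
\item Suppose that $X$ has an NCCR but no crepant resolution. Then $m\geq3$, $h_0=h_m=0$, and $h_1=\dots=h_{m-1}>0$.
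\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:complexes}, condition \eqref{eq:C} gives both a crepant resolution and an NCCR. For the remaining assertions we may assume that $X$ is Gorenstein. By Lemma \ref{lem:slice}, so is every $X_{[a,b]}$. Recall that the variety of $s\times t$ matrices of rank at most one is Gorenstein if and only if $s=t$ or $\min(s,t)=1$ (see \cite{bv}).

The variety $X_{[i-1,i]}$ consists of the $(h_i+1)\times(h_{i-1}+1)$ matrices of rank at most one. So $h_{i-1}=h_i$ whenever both are positive.

Next, suppose that $h_i=0$ for some $0<i<m$. The middle space of $X_{[i-1,i+1]}$ has dimension two, and we identify it with its dual by a symplectic form. The defining conditions then say that the columns of the first map and the rows of the second map together span a space of dimension at most one. So $X_{[i-1,i+1]}$ consists of the $2\times(h_{i-1}+h_{i+1}+2)$ matrices of rank at most one. This forces $h_{i-1}=h_{i+1}=0$. Repeating the argument, all $h_j$ vanish.

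It follows that $h$ or its reverse satisfies \eqref{eq:C}, unless
\begin{equation}\label{eq:exception}
m\geq2,\qquad h_0=h_m=0,\qquad h_1=\dots=h_{m-1}=n-2\ \text{ for some } n\geq3.
\end{equation}
Assume \eqref{eq:exception} from now on. It remains to show that $X$ has no crepant resolution, and that it has no NCCR if $m=2$.

The variety $X_{[0,m]}$ parametrizes complexes $\mathbb{C}\to\mathbb{C}^n\to\dots\to\mathbb{C}^n\to\mathbb{C}$ whose maps have rank at most one. We denote these spaces again by $V_0,\dots,V_m$. Let $F\subset\PP^{n-1}\times\PP^{n-1}$ be the variety of flags $\ell\subset H\subset\mathbb{C}^n$, where $\ell$ is a line and $H$ is a hyperplane. On $F^{m-1}$, with tautological flags $\ell_i\subset H_i\subset V_i$, consider the line bundles
\[L_j=(V_{j-1}/H_{j-1})^*\oo\ell_j\qquad(1\leq j\leq m),\]
where $H_0=0$ and $\ell_m=V_m$. Let $Y$ be the total space of $L_1\oplus\dots\oplus L_m$. The collapsing $\pi:Y\to X_{[0,m]}$ is an isomorphism over the set where all $f_j$ are non-zero. The complement of this set in $Y$ is the simple normal crossing divisor with components $E_j=\{f_j=0\}$. Each $E_j$ is exceptional. Indeed, since $n\geq3$, on $E_j$ we can move $\ell_j$ (if $j<m$) or $H_{m-1}$ (if $j=m$) without changing the complex.

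The line bundle $N=L_1\oo\dots\oo L_m$ has degree $(-1,-1)$ on each factor $F$, and $\omega_F=\OO(1-n,1-n)$. Also, $\OO_Y(E_j)$ is the pullback of $L_j$. Hence $\omega_Y$ is the pullback of $N^{n-2}$, and $Y$ has a top form with divisor $(n-2)\sum_jE_j$. As the $E_j$ are exceptional, this form generates the canonical module of $X_{[0,m]}$. Therefore
\[K_{Y/X_{[0,m]}}=(n-2)(E_1+\dots+E_m).\]
The fiber $\pi^{-1}(0)$ is $E_1\cap\dots\cap E_m\cong F^{m-1}$, and $\chi(F)=n(n-1)$. Let $x$ be a point of $\{0\}\times S$ in the open subset $X_{[0,m]}\times S$ of $X$. Formula \eqref{eq:stringy}, applied to this open subset, gives
\[e_{\mathrm{st}}=\frac{(n(n-1))^{m-1}}{(n-1)^m}=\frac{n^{m-1}}{n-1}\]
at $x$. This is not an integer, because $n\geq3$. So $X$ has no crepant resolution.

Finally, let $m=2$. Then $X_{[0,2]}$ is the cone over a smooth quadric in $2n$ variables. The local ring $A$ of $X$ at the generic point of $\{0\}\times S$ is a singular hypersurface of dimension $2n-1\geq5$ whose punctured spectrum is regular. An NCCR of $X$ would localize to an NCCR $\End_A(M)$ of $A$. On the punctured spectrum $\End_A(M)$ is locally free, being maximal Cohen--Macaulay, and hence so is the reflexive module $M$ \cite[Theorem 4.4]{ag}. By the theorem of \v{C}esnavi\v{c}ius, $M$ is free. Then $A$ is Morita equivalent to $\End_A(M)$ and has finite global dimension, a contradiction.
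\end{proof}

\end{document}
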